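# Order-One CP Asymmetries in Radiative Higgs Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lepton forward-backward asymmetry in $h\to\ell^-\ell^+\gamma$ probes the CP phase $\xi_Z$ of the $hZ\gamma$ coupling. It is suppressed by $\Gamma_Z/m_Z$, stays below 4% for Standard Model rates, and measures only the difference of the $hZ\gamma$ and $h\gamma\gamma$ phases. We show that both limitations can be removed for $\ell=\tau$. On the $Z$ peak, photon radiation from $h\to\tau^-\tau^+$ is as strong as the resonant amplitude, and the two interfere fully in the $\tau$ spins. We derive the CP-odd distribution in closed form. One spin correlation reaches $0.96\sin\xi_Z$, and two counting asymmetries are $0.24\sin\xi_Z$ and $0.30\sin\xi_Z$. At leading order the Fisher information on $\xi_Z$ exceeds $0.76$ per resonant decay. This compares with $1.6\times10^{-3}$ for the best use of the forward-backward distribution, and with an upper limit of 4 for any measurement. The phases of the $hZ\gamma$, $h\gamma\gamma$ and $h\tau\tau$ couplings can be extracted separately.

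## 1 Introduction

The LHC has found evidence for the decay $h\to Z\gamma$ [1]. This coupling is loop induced in the Standard Model (SM), so a CP-odd contribution from new physics could be as large as the CP-even one. Electric dipole moments constrain such a contribution only indirectly [2]. Direct methods based on $h\to4\ell$, converted photons or $e^+e^-\to hZ$ have been proposed [3–5], but the measurement is regarded as very challenging [6].

Chen, Falkowski, Low and Vega-Morales [7] showed that the decay $h\to\ell^-\ell^+\gamma$ is itself sensitive to CP violation. The $Z$ width supplies a strong phase, and interference with the photon pole generates a forward-backward asymmetry. For real couplings with SM magnitudes their result is

$$
\bar A_{\rm FB}\approx 0.037\,\sin(\xi_\gamma-\xi_Z),\tag{1}
$$

where $\xi_Z$ and $\xi_\gamma$ are the weak phases of the $hZ\gamma$ and $h\gamma\gamma$ vertices.

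Later work has looked for other interfering amplitudes. Absorptive fermion loops [8], the $gg\to Z\gamma$ continuum [9,10] and, for unpolarized $\tau$ leptons, the Yukawa amplitude [8,11] give asymmetries of a few per cent or less. Values near 10% have been obtained by giving the CP-odd coupling a large absorptive part [12], which heavy particles do not generate.

The smallness of Eq. (1) is not due to the strong phase, which is $90^\circ$ on the peak. Any asymmetry produced by two amplitudes obeys

$$
|A_{\rm CP}|\le\frac{2|{\cal M}_1||{\cal M}_2|}{|{\cal M}_1|^2+|{\cal M}_2|^2},\tag{2}
$$

and at $m_{\ell\ell}=m_Z$ the photon pole is smaller than the $Z$ pole by a factor of order $\Gamma_Z/m_Z$. A large asymmetry needs a second amplitude that matches the resonance in size.

In this paper we point out that bremsstrahlung in $h\to\tau^-\tau^+\gamma$ is such an amplitude. It populates different $\tau$ helicities than the $Z$ does, so the interference almost cancels when the spins are summed, as in Refs. [8,11]. It survives at full strength when one transverse spin component is measured. The price is that the $\tau$ decays must be analyzed, as is already done for the Yukawa phase [13,14].

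The closest earlier work on spins is Ref. [15], which computed $\tau$ polarization asymmetries in this decay, including tree-loop interference. Its expressions formally contain parity-odd form factors, but they were evaluated only for the SM. Entanglement in the same final state, with a CP-violating Yukawa coupling, was studied in Ref. [16]. What is new here is the set of CP-odd observables for the $hZ\gamma$ and $h\gamma\gamma$ phases, their order-one size, and the bounds on their sensitivity.

## 2 CP Violation in $h\to\tau^-\tau^+\gamma$ Decays

We add the $\tau$ interactions to the parametrization of Ref. [7]:

$$
\begin{aligned}
{\cal L}\supset{}&\frac{h}{4v}\Big(2A_2^{Z\gamma}F^{\mu\nu}Z_{\mu\nu}+2A_3^{Z\gamma}F^{\mu\nu}\widetilde Z_{\mu\nu}+A_2^{\gamma\gamma}F^{\mu\nu}F_{\mu\nu}+A_3^{\gamma\gamma}F^{\mu\nu}\widetilde F_{\mu\nu}\Big)\\
&-\frac{m_\tau}{v}\,h\,\bar\tau e^{i\phi\gamma_5}\tau+\sum_{V=Z,\gamma}V_\mu\,\bar\tau\gamma^\mu(g_{V,R}P_R+g_{V,L}P_L)\tau .
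\end{aligned}\tag{3}
$$

Here $\widetilde V_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}V^{\rho\sigma}$ with $\epsilon^{0123}=+1$, all couplings are real, and $g_{\gamma,R}=g_{\gamma,L}=-e$. For each $V$ we write

$$
A_2^{V\gamma}+iA_3^{V\gamma}=-a_Ve^{i\xi_V},\qquad g_{v,a}=\tfrac12(g_{V,R}\pm g_{V,L}),\qquad D_V=\frac1{s-m_V^2+im_V\Gamma_V},
$$

where $s=m_{\tau\tau}^2$. The SM has $\xi_V=\phi=0$, and its partial widths [17] correspond to $a_Z=0.014$ and $a_\gamma=0.0076$. The other inputs are $e=0.31$, $g_{Z,R}=0.17$, $g_{Z,L}=-0.20$ and, in GeV, $m_h=125$, $m_Z=91.19$, $\Gamma_Z=2.495$, $m_\tau=1.777$.

We work in the $\tau^-\tau^+$ rest frame, with the $\tau^-$ along $z$. The photon has direction $\hat k=(\sin\theta,0,\cos\theta)$ and energy $\omega=(m_h^2-s)/(2\sqrt s)$, and we abbreviate $c=\cos\theta$. The $\tau$ mass is neglected everywhere except in the Yukawa coupling, which is valid for $\sin\theta\gg2m_\tau/\sqrt s$.

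The spins are analyzed by polarimeter vectors $\vec n_\mp=(x_\mp,y_\mp,z_\mp)$. The $\tau^\mp$ decay distribution is proportional to $1\pm\vec s_\mp\cdot\vec n_\mp$, where $\vec s_\mp$ is the spin. In $\tau\to\pi\nu$, $\vec n$ is the pion direction in the $\tau$ rest frame. It is also a unit vector in the other hadronic modes when the kinematics and the hadronic current are known [18].

CP exchanges the charges and reverses all momenta. After a rotation by $\pi$ about $z$, it acts as

$$
c\to-c,\qquad x_-\leftrightarrow x_+,\qquad y_-\leftrightarrow y_+,\qquad z_-\leftrightarrow-z_+ .\tag{4}
$$

Hence the quantities

$$
O_1=x_-z_++z_-x_+,\qquad O_2=y_--y_+,\qquad O_3=y_-z_++z_-y_+\tag{5}
$$

are CP-odd. Their averages over any region symmetric in $c$ vanish if CP is conserved, whatever the strong phases. $O_2$ and $O_3$ are triple products. $O_1$ is not, and it belongs to the class introduced in Ref. [7], which needs a strong phase.

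To compute the amplitudes we use the photon polarizations $\vec\epsilon_\parallel=(c,0,-\sin\theta)$ and $\vec\epsilon_\perp=(0,1,0)$. We define $\vec b=\hat k\times\vec\epsilon$, so that $\vec b_\parallel=\vec\epsilon_\perp$ and $\vec b_\perp=-\vec\epsilon_\parallel$. The two bremsstrahlung diagrams and the two pole diagrams give

$$
\begin{aligned}
{\cal M}_B&=-\frac{em_\tau}{v}\Big(\frac1{k\cdot p_-}+\frac1{k\cdot p_+}\Big)\,\bar u_-\Big[-\frac{\sqrt s}{2}\epsilon_z+\frac\omega2\big(\vec\alpha\cdot\vec\epsilon+i\vec\Sigma\cdot\vec b\big)\Big]e^{i\phi\gamma_5}v_+,\\
{\cal M}_V&=\frac{\omega\sqrt s}{v}\,D_V\,\big(A_2^{V\gamma}\vec\epsilon+A_3^{V\gamma}\vec b\big)\cdot\bar u_-\vec\gamma\,(g_v+g_a\gamma_5)\,v_+ ,
\end{aligned}\tag{6}
$$

where $\vec\alpha=\gamma^0\vec\gamma$, $\vec\Sigma=\vec\alpha\gamma_5$ and $k\cdot p_\mp=\omega\sqrt s\,(1\mp c)/2$.

In the Dirac representation the spinors are $u_-=(s/4)^{1/4}(\chi,\sigma_z\chi)$ and $v_+=(s/4)^{1/4}(-\sigma_z\eta,\eta)$. For a transverse index $T=x,y$,

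$$
\bar u_-\{1,\ \gamma_5,\ \alpha^z,\ \Sigma^z,\ \gamma^T,\ \gamma^T\gamma_5\}v_+=\sqrt s\,\chi^\dagger\{-\sigma_z,\ 1,\ \sigma_z,\ -1,\ \sigma_T,\ \sigma_z\sigma_T\}\eta ,\tag{7}
$$

while the remaining components vanish. The amplitude for polarization $j=\parallel,\perp$ is therefore $\chi^\dagger(B_j+L_j)\eta$, with

$$
B_\parallel=\kappa T\sigma_ze^{-i\phi\sigma_z},\qquad B_\perp=iTe^{-i\phi\sigma_z},\qquad
L_j=N\sum_VD_V\begin{pmatrix}0&g_{V,R}\,\zeta_j^{V*}\\ g_{V,L}\,\zeta_j^V&0\end{pmatrix}.\tag{8}
$$

Here $\zeta^V_\parallel=cA_2^{V\gamma}+iA_3^{V\gamma}$, $\zeta^V_\perp=-cA_3^{V\gamma}+iA_2^{V\gamma}$, and

$$
T=\frac{2em_\tau}{v\sin\theta},\qquad N=\frac{\sqrt s\,(m_h^2-s)}{2v},\qquad\kappa=\frac{m_h^2+s}{m_h^2-s}.
$$

Since $\eta$ carries the spin opposite to that of the $\tau^+$, the decay distribution is

$$
d\Gamma=\frac{m_h^2-s}{512\pi^3m_h^3}\,W\,ds\,dc\,\frac{d\Omega_-}{4\pi}\frac{d\Omega_+}{4\pi},\qquad
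W=\sum_j{\rm Tr}\big[P_-(B_j+L_j)P_+(B_j+L_j)^\dagger\big],\tag{9}
$$

with $P_\mp=1+\vec\sigma\cdot\vec n_\mp$.

The traces are elementary. Let $w_\mp=x_\mp+iy_\mp$, let $B_{1,2}$ be the diagonal entries of $B$, and let $L_{1,2}$ be the upper and lower entries of $L$. Then

$$
\begin{aligned}
{\rm Tr}[P_-BP_+B^\dagger]&=|B_1|^2(1+z_-)(1+z_+)+|B_2|^2(1-z_-)(1-z_+)+2\,{\rm Re}(B_1^*B_2w_-^*w_+),\\
{\rm Tr}[P_-LP_+L^\dagger]&=|L_1|^2(1+z_-)(1-z_+)+|L_2|^2(1-z_-)(1+z_+)+2\,{\rm Re}(L_1L_2^*w_-w_+),\\
{\rm Tr}[P_-LP_+B^\dagger]&=B_1^*\big[L_2w_-^*(1+z_+)+L_1w_+(1+z_-)\big]+B_2^*\big[L_2w_+^*(1-z_-)+L_1w_-(1-z_+)\big].
\end{aligned}\tag{10}
$$

As a check, the spin averages of the first two lines reproduce the squared Yukawa, $Z$ and photon amplitudes of Ref. [11] in the massless limit. The $Z$–$\gamma$ cross term reproduces the CP-violating width of Ref. [7], whose angle is $\theta_1=\pi-\theta$.

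The third line is the one we need. Each of its terms contains exactly one transverse spin component, which never happens in the first two lines. The observables in Eq. (5) therefore isolate it. Define

$$
\begin{aligned}
U_V(c)&=e^{i\phi}\big[A_2^{V\gamma}(1+\kappa c)+iA_3^{V\gamma}(\kappa+c)\big],\\
K_V(z)&=(g_vz-g_a)\,{\rm Re}\,D_V+i(g_v-g_az)\,{\rm Im}\,D_V .
\end{aligned}\tag{11}
$$

Summed over photon polarizations, the products $B_1^*\zeta$, $B_1^*\zeta^*$, $B_2^*\zeta$ and $B_2^*\zeta^*$ equal $TU(c)$, $-TU(-c)$, $TU(-c)^*$ and $-TU(c)^*$, respectively. Using $2K(z)=g_LD(1+z)-g_RD^*(1-z)$, the interference term becomes

$$
W_{\rm int}=4TN\sum_V{\rm Re}\big[U_V(c)\,w_-^*K_V(z_+)+U_V(-c)\,w_+K_V^*(-z_-)\big].\tag{12}
$$

The transformation (4) acts on Eq. (12) as $U\to U^*$. Its CP-odd part is thus

$$
\begin{aligned}
W_{\rm CPV}=4TN\sum_V\Big\{&{\rm Im}\,U_V(c)\,\big[y_-{\rm Re}\,K_V(z_+)-x_-{\rm Im}\,K_V(z_+)\big]\\
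-\,&{\rm Im}\,U_V(-c)\,\big[y_+{\rm Re}\,K_V(-z_-)-x_+{\rm Im}\,K_V(-z_-)\big]\Big\}.
\end{aligned}\tag{13}
$$

This is the central formula of the paper. For $\phi=0$ it has three properties:

- The coefficient of $O_1$ is proportional to $A_3^{Z\gamma}g_a\,{\rm Im}\,D_Z$, so the $Z$ width provides the strong phase.
- The coefficient of $O_2$ is proportional to $A_3^{Z\gamma}g_a\,{\rm Re}\,D_Z$, so it changes sign across the peak.
- Neither involves the $h\gamma\gamma$ couplings, because the photon has $g_a={\rm Im}\,D_\gamma=0$.

SM loops omitted from Eq. (3), such as the box diagrams [19], conserve CP and have the off-diagonal form of $L$. For $\phi=0$ they therefore do not contribute to the averages of the $O_i$, other than through the normalization.

We now specialize to the $Z$ peak, with $\phi=0$, and let $\delta=(s-m_Z^2)/(m_Z\Gamma_Z)$. As in Ref. [7] we use the narrow width approximation: smooth factors are evaluated at $s=m_Z^2$ and non-resonant loops are dropped. The corrections are of relative order $m_Z\Gamma_Z/(m_h^2-m_Z^2)\approx3\%$. We also set $g_v=0$ for the $Z$. It would enter Eqs. (17)–(24) only through $g_v^2/g_a^2<1\%$.

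In units of $2\kappa^2(2em_\tau/v)^2$, the spin average of $W$ and the CP-odd term are

$$
W_0=\frac{p}{\sin^2\theta}+\frac{r^2(1+c^2)}{1+\delta^2},\qquad
W_{\rm CPV}=\frac{2r\sin\xi_Z}{(1+\delta^2)\sin\theta}\Big(S+\frac c\kappa S'\Big),\tag{14}
$$

where $p=1+\kappa^{-2}=1.093$ and

$$
S=O_1+\delta\,O_2,\qquad S'=(x_-z_+-z_-x_+)+\delta\,(y_-+y_+).\tag{15}
$$

The parameter $r$ is the ratio of the resonant amplitude to the bremsstrahlung amplitude:

$$
r=\frac{g_aa_Z\,(m_h^2-m_Z^2)^2}{4e\,m_\tau\Gamma_Z\,(m_h^2+m_Z^2)}=1.05 .\tag{16}
$$

At $\delta=c=0$ the coefficient of $O_1$ in $W/W_0$ is

$$
C_1=\frac{2r}{p+r^2}\,\sin\xi_Z=0.96\,\sin\xi_Z .\tag{17}
$$

A spin correlation cannot exceed 1, so this is nearly the largest possible value. That $r\approx1$ is a numerical property of the SM parameters, but no tuning is involved. The prefactor in Eq. (17) stays above $0.74$ for $0.5<r<2$.

Next we form counting asymmetries in the region $|\delta|<\Delta$, $|c|<c_0$:

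$$
\bar A_1=\frac{\Gamma(O_1>0)-\Gamma(O_1<0)}{\Gamma(O_1>0)+\Gamma(O_1<0)},\qquad
\bar A_2=\frac{\Gamma(\delta\,O_2>0)-\Gamma(\delta\,O_2<0)}{\Gamma(\delta\,O_2>0)+\Gamma(\delta\,O_2<0)} .\tag{18}
$$

Let $\langle\cdots\rangle$ denote the uniform average over $\vec n_\mp$. Reflections of the components of $\vec n_\mp$, together with the exchange $\vec n_-\leftrightarrow\vec n_+$, show that ${\rm sign}\,O_i$ projects only onto the $O_i$ term of $W$.

The components $y_\mp$ are uniform on $[-1,1]$, so $\langle|O_2|\rangle=2/3$. The observable $O_1$ is the product of the two projections onto the $xz$ plane, each of mean length $\pi/4$, and the sine of a uniformly distributed angle. Hence $\langle|O_1|\rangle=(\pi/4)^2(2/\pi)=\pi/8$. Integrating Eq. (14) gives

$$
\bar A_1=\frac{\pi r\,\arcsin c_0\,\arctan\Delta}{\cal N}\,\sin\xi_Z,\qquad
\bar A_2=\frac{8r\,\arcsin c_0\,\ln(1+\Delta^2)}{3\,\cal N}\,\sin\xi_Z,\tag{19}
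$$

with ${\cal N}=4p\Delta\,{\rm artanh}\,c_0+4r^2(c_0+c_0^3/3)\arctan\Delta$.

We take $\Delta=2$, corresponding to $|m_{\tau\tau}-m_Z|<\Gamma_Z$, and $45^\circ<\theta<135^\circ$. This region contains 44% of the resonant decays and has ${\cal N}=11.7$. We find

$$
\bar A_1=0.24\,\sin\xi_Z,\qquad\bar A_2=0.30\,\sin\xi_Z .\tag{20}
$$

These values include the dilution by bremsstrahlung events. They exceed Eq. (1) by factors of about 7 and 8.

To compare methods independently of cuts, we use the Fisher information on $\xi_Z$ at the SM point, per resonant decay:

$$
I=\frac{3}{8\pi r^2}\int d\delta\,dc\,\Big\langle\frac{(\partial_\xi W)^2}{W}\Big\rangle .\tag{21}
$$

Here $8\pi r^2/3$ is the integral of the resonant part of $W_0$. With $n$ resonant decays, an optimal observable [20] gives the asymptotic error $1/\sqrt{nI}$.

For $\ell=e,\mu$ only $s$ and $c$ are measured. The distribution of Ref. [7] on the peak is $\frac38(1+c^2)-\bar A_{\rm FB}\,c$, so the best observable built from it has

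$$
I_{\rm FB}=\frac83\,(\partial_\xi\bar A_{\rm FB})^2\int_{-1}^1\frac{c^2\,dc}{1+c^2}=\frac83\Big(2-\frac\pi2\Big)(0.037)^2=1.6\times10^{-3}.\tag{22}
$$

Box diagrams would change this coefficient, but not its scaling with $(\Gamma_Z/m_Z)^2$.

For $\tau$ leptons we bound $I$ from below using the moment $S$. At $\xi_Z=0$ only $W_{\rm CPV}$ has a non-zero derivative. We have $\langle S^2\rangle=\frac29(1+3\delta^2)$ and $\langle SS'\rangle=0$.

Since $W$ is at most linear in each of $\vec n_\mp$, only its constant term and its term $W_{yy}\,y_-y_+$ overlap with $S^2$. Positivity of the spin density matrix gives $|W_{yy}|\le W_0$, so

$$
\langle S^2W\rangle=\tfrac29\big[(1+3\delta^2)W_0-\delta^2W_{yy}\big]\le\tfrac29(1+4\delta^2)\,W_0 .
$$

The Cauchy–Schwarz inequality then yields

$$
\Big\langle\frac{(\partial_\xi W)^2}{W}\Big\rangle\ge\frac{\langle S\,\partial_\xi W\rangle^2}{\langle S^2W\rangle}
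\ge\frac{8r^2}{9}\,\frac{(1+3\delta^2)^2}{(1+4\delta^2)(1+\delta^2)\big[p(1+\delta^2)+r^2(1-c^4)\big]} .\tag{23}
$$

The right-hand side is bounded as $|c|\to1$, so the narrow collinear region, where $m_\tau$ matters, is unimportant.

We now use $(1+3\delta^2)^2/(1+4\delta^2)\ge\frac3{16}(5+12\delta^2)$. By convexity, replacing $1-c^4$ with its mean $4/5$ can only lower the $c$ integral. With $\rho^2=1+4r^2/(5p)$, the remaining integral is

$$
\int_{-\infty}^\infty\frac{(5+12\delta^2)\,d\delta}{(1+\delta^2)(\rho^2+\delta^2)}=\frac{\pi(5+12\rho)}{\rho(1+\rho)} .
$$

For $\rho=1.345$ we obtain

$$
I\ \ge\ \frac{5+12\rho}{8p\,\rho(1+\rho)}\ >\ 0.76 .\tag{24}
$$

This is more than 400 times $I_{\rm FB}$. The bound is constructive, since it is achieved by measuring $S$ with a weight depending on $\delta$ and $c$.

An upper limit follows from the standard argument of quantum estimation theory [21]. Let $|\psi\rangle$ be the unnormalized final state, and let any measurement be described by positive operators $E_i$ summing to the identity. The rates $n_i=\langle\psi|E_i|\psi\rangle$ satisfy

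$$
(\partial_\xi n_i)^2\le4n_i\langle\partial_\xi\psi|E_i|\partial_\xi\psi\rangle .
$$

The total information is therefore at most $4\langle\partial_\xi\psi|\partial_\xi\psi\rangle$. Because $\partial_\xi(\zeta_\parallel,\zeta_\perp)=(\zeta_\perp,-\zeta_\parallel)$, this norm equals the resonant rate. Hence $I\le4$, even with a perfect photon polarimeter. The $\tau$ spins give an error on $\xi_Z$ within a factor $2.3$ of this limit.

As an illustration, consider $2\times10^6$ Higgs bosons at an $e^+e^-$ collider, where the recoil fixes the Higgs momentum. With ${\rm BR}(h\to Z\gamma)=1.55\times10^{-3}$ there are about 100 resonant decays per lepton flavor. In 30% of the $\tau$ pairs both leptons decay to one, two or three pions. Equations (24) and (22) give

$$
\Delta\xi_Z\approx0.2\quad(\tau\text{ spins}),\qquad\Delta\xi_Z\approx1.7\quad(e\text{ and }\mu\text{ forward-backward}).\tag{25}
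$$

The first number corresponds to $\Delta A_3^{Z\gamma}\approx0.003$, while the second means essentially no sensitivity. Both are asymptotic statistical estimates for an ideal detector with no non-Higgs background.

## 3 CP Violation in Other Couplings and Final States

We now turn to the other two phases, and to a measurement that uses visible momenta only.

First, allow a Yukawa phase. Equation (11) gives

$$
{\rm Im}\,U_Z(c)=-\frac{a_Z}2\Big[(\kappa+1)(1+c)\sin(\xi_Z+\phi)+(\kappa-1)(1-c)\sin(\xi_Z-\phi)\Big].\tag{26}
$$

In Eq. (19) this replaces $\sin\xi_Z$ by $\sin\xi_Z\cos\phi+\kappa^{-1}\cos\xi_Z\sin\phi$. The two terms in Eq. (26) have different angular shapes, so the distribution determines both $\xi_Z$ and $\phi$, up to discrete ambiguities. The unpolarized tree-$Z$ asymmetry measures only one combination of them [11]. In practice $\phi$ will be known from $h\to\tau^-\tau^+$, which has about a thousand times more events.

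Second, the photon pole also interferes with bremsstrahlung. Setting $g_v=-e$, $g_a=0$, $D_\gamma=1/s$ and $\phi=0$ in Eq. (13), and using the units of Eq. (14) with $\kappa=\kappa(s)$, we find

$$
W^\gamma_{\rm CPV}=\frac{2r_\gamma\sin\xi_\gamma}{\sin\theta}\Big[O_3+\frac c\kappa(y_-z_+-z_-y_+)\Big],\qquad
r_\gamma=\frac{a_\gamma(m_h^2-s)^2}{4m_\tau\sqrt s\,(m_h^2+s)} .\tag{27}
$$

At $\sqrt s=40$ GeV and $c=0$ we have $r_\gamma=0.31$ and $\kappa=1.23$. The correlation coefficient is then

$$
C_3=\frac{2r_\gamma}{1+\kappa^{-2}+r_\gamma^2}\,\sin\xi_\gamma\approx0.35\,\sin\xi_\gamma ,\tag{28}
$$

with mass corrections of order $2m_\tau/\sqrt s\approx10\%$. At this mass the $Z$ contributes to $O_3$ with a relative weight $|g_v|a_Zs/[ea_\gamma(m_Z^2-s)]\approx2\%$. Thus $O_{1,2}$ on the peak measure $\xi_Z$, and $O_3$ at low mass measures $\xi_\gamma$. The direction $\xi_Z=\xi_\gamma$, along which Eq. (1) vanishes, is no longer blind.

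Finally, one attraction of Ref. [7] is that it needs three final-state momenta and no triple product. This feature can be kept if the Higgs momentum is known. Let both leptons decay to $\pi\nu$, and let the pions have energies $E_\mp$ and momenta $\vec q_\mp$ in the frame where $p_h-k$ is at rest. Consider

$$
Q=\frac{32}{s\,m_\tau\sin\theta}\,(E_--E_+)\;\hat k\cdot\big(E_+\vec q_-+E_-\vec q_+\big).\tag{29}
$$

This quantity is CP-odd and is built from scalar products. It needs neither neutrino momenta nor impact parameters, since the pion axis gives $\theta$ up to terms of order $m_\tau/\sqrt s$.

Neglecting the pion mass, $E_\mp=\sqrt s\,(1\pm z_\mp)/4$, and the transverse momenta are $m_\tau(x_\mp,y_\mp)/2$. The $z$ component of the vector in Eq. (29) is of order $m_\tau^2$. To leading order,

$$
Q=(z_-+z_+)\big[(1-z_+)x_-+(1+z_-)x_+\big],\tag{30}
$$

whose root mean square for isotropic decays is $\sqrt{8/15}$.

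When averaged against a function at most linear in each of $\vec n_\mp$, $Q$ is equivalent to $O_1-\frac13(x_--x_+)$. We now keep $g_v$, which enters linearly. The part of Eq. (13) that is even in $c$ contains ${\rm Im}\,D_Z$ in the combination $g_aO_1-g_v(x_--x_+)$, whose overlap with $Q$ is $\frac29(g_a+g_v)$. The mean of $Q$ in the region used for Eq. (20) is therefore

$$
\bar Q=\frac{16}{9}\,\frac{g_{Z,R}}{g_a}\,\frac{r\,\arcsin c_0\,\arctan\Delta}{\cal N}\,\sin\xi_Z=0.13\,\sin\xi_Z .\tag{31}
$$

This channel has a small branching fraction. It shows, however, that the $\Gamma_Z/m_Z$ suppression can be avoided with three visible momenta and the Higgs rest frame.

## 4 Conclusions

We have shown that the small CP asymmetry of $h\to\ell^-\ell^+\gamma$ becomes of order one when the $Z$ resonance interferes with $\tau$ bremsstrahlung and the $\tau$ spins are analyzed. The effect needs no absorptive new-physics couplings and no photon polarimetry. At leading order the information on the $hZ\gamma$ phase per resonant decay grows by a factor of more than 400, to at least 19% of the maximum allowed for any measurement. The same decay separates the phases of the $hZ\gamma$, $h\gamma\gamma$ and $h\tau\tau$ couplings.

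We have not included radiative corrections, detector resolution or non-Higgs backgrounds, and we make no claim about the reach of a hadron collider. A study of these effects at a Higgs factory is the natural next step.
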